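\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1. }}{\hfill$\Box$\medskip}

\begin{document}

\title{\itshape A note on the Yamada--Watanabe theorem for equations
depending on the running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Yamada--Watanabe theorem is shown to fail for scalar
stochastic differential equations which depend on the running maximum
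of the solution. A uniformly elliptic diffusion coefficient is
constructed, Lipschitz in the maximum and H\"older continuous of every
order less than one in the present state, for which no strong solution
exists. Moreover, strong existence and pathwise uniqueness are proved
under an integral condition which is optimal up to a power of the
iterated logarithm. For coefficients which are Lipschitz in the
maximum, the critical modulus of continuity in the present state is
$r\ln^2(1/r)$.
\end{abstract}

\section{Introduction}

Stochastic differential equations whose coefficients depend on the
solution $X$ and on its running maximum $M$ go back to Bachelier, see
\cite{CEO}. They are now used in the pricing of barrier and lookback
options. One reason is the theorem of Brunick and Shreve \cite{BS}: the
joint law, at each fixed time, of an It\^o process and its maximum can
be reproduced by a weak solution of such an equation. In order to
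approximate a solution from the path of the driving noise, however, one
needs the solution to be strong.

Weak solvability requires little regularity. Frikha and Li \cite{FL}
prove uniqueness in law when the diffusion coefficient $\sigma(x,m)$ is
uniformly elliptic and H\"older continuous of any order. Strong
solvability is usually obtained from a Lipschitz condition in both
variables, as in \cite{CR}. Much rougher coefficients have been treated
when the equation has a special structure. If there is no drift and
$\sigma$ depends on $m$ alone, then measurability suffices \cite{CEO}.
Equations in which the maximum enters additively or through the drift
are studied in \cite{BHO}. If there is no dependence on $m$, then the
theorem of Yamada and Watanabe \cite{YW} allows $\sigma$ to be
$1/2$-H\"older in $x$. This leaves the question of whether their
theorem survives a Lipschitz dependence of $\sigma$ on the maximum. To
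the best of our knowledge, it has not been answered for any H\"older
exponent in $[1/2,1)$.

We show that the answer is negative for all these exponents, even for
time-homogeneous, uniformly elliptic equations without drift. The
classical counterexamples are of a different kind. Those of Barlow
\cite{Barlow} have H\"older exponent below $1/2$, and that of Tsirelson
\cite{Tsirelson} depends discontinuously on the past. Since the maximum
is a Lipschitz function of the path, our example also rules out a
Yamada--Watanabe theorem for functional equations whose diffusion
coefficient is Lipschitz in the past with respect to the supremum norm.

We also determine what should replace the Yamada--Watanabe condition.
Let $h$ and $\rho\le h$ be the moduli of continuity of $\sigma$ in $x$
and in $m$. Pathwise uniqueness holds for elliptic equations if
$1/\sqrt{\rho h}$ is not integrable at zero. It can fail if this
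function is integrable against a power of $\ln\ln(1/r)$.

Both proofs use the intervals on which the maxima of two solutions are
constant. There one has ordinary It\^o equations with random
coefficients, as in the method of steps for delay equations, see for
example \cite{GS}. The uniqueness proof estimates the error on such an
interval by smoothing the absolute value, a device from \cite{YW} which
is used quantitatively in \cite{GR}. The counterexample separates two
solutions one scale at a time. A strategy of this general type is used
in \cite{HR} for multidimensional equations with additive noise. Our
mechanism is arithmetic: the difference of the solutions is driven from
an odd multiple of $3^{-n}$ to an odd multiple of $3^{-n+1}$. Its
analysis uses a corrector for fast oscillations, as in \cite{PSV}.

The following notation is used throughout. The set of odd integers is
denoted by $\OO$, and $j\OO=\{jk:k\in\OO\}$. A \emph{modulus} is a
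continuous, concave, nondecreasing function on $[0,\infty)$ which
vanishes at zero. If $h$ is a modulus, then $h(r)/r$ is nonincreasing.
The letters $C$ and $c$ stand for positive constants which may change
from line to line. A statement about conditional probabilities given
$\FF_S$ is meant to hold on every event in $\FF_S$ on which its
hypotheses are satisfied.

\section{Main Results}

Let $b$ and $\sigma$ be real Borel functions on
$[0,\infty)\times\RR^2$. Consider the equation
\begin{equation}\label{SDE}
dX_t=b(t,X_t,M_t)\,dt+\sigma(t,X_t,M_t)\,dW_t,\qquad
M_t=\max_{s\le t}X_s,\qquad X_0=x_0,
\end{equation}
where $W$ is a scalar Wiener process with respect to a filtration
$\{\FF_t\}_{t\ge0}$ satisfying the usual conditions. A solution is
\emph{strong} if it is adapted to the completed filtration of $W$.

Fix two moduli $h$ and $\rho$ such that
$$
r\le\rho(r)\le h(r)\qquad\text{for } r\in[0,1].
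$$
We impose the following conditions, with some constant $K\ge1$ and for
all values of the arguments.
\begin{itemize}
\item[($C_1$)] $|b(t,x,m)|\le K$ and $K^{-1}\le\sigma(t,x,m)\le K$.
\item[($C_2$)] $|b(t,x,m)-b(t,x',m')|\le K(|x-x'|+|m-m'|)$.
\item[($C_3$)] $|\sigma(t,x,m)-\sigma(t,x',m')|
\le K\big(h(|x-x'|)+\rho(|m-m'|)\big)$.
\end{itemize}

\begin{theorem}\label{thm:unique}
Suppose that ($C_1$)--($C_3$) hold and that
\begin{equation}\label{div}
\int_{0+}\frac{dr}{\sqrt{\rho(r)h(r)}}=\infty .
\end{equation}
Then, for every $x_0\in\RR$, equation \eqref{SDE} has a strong
solution and pathwise uniqueness holds.
\end{theorem}

\begin{theorem}\label{thm:counter}
Suppose that
\begin{equation}\label{conv}
\int_{0+}\frac{(\ln\ln(1/r))^6}{\sqrt{\rho(r)h(r)}}\,dr<\infty .
\end{equation}
Then there is a function $\sigma:\RR^2\to[\frac12,\frac32]$ satisfying
($C_3$) such that the equation
\begin{equation}\label{SDE0}
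dX_t=\sigma(X_t,M_t)\,dW_t,\qquad X_0=0,
\end{equation}
has a weak solution, unique in law, but has no strong solution on any
interval $[0,T]$, $T>0$. Pathwise uniqueness fails on each such
interval.
\end{theorem}

The two theorems give the exact threshold on the logarithmic scale.

\begin{cor}\label{cor}
Let $0\le\gamma'\le\gamma$ and $A=e^{\gamma+1}$, and let
$h(r)=r\ln^{\gamma}(A/r)$ and $\rho(r)=r\ln^{\gamma'}(A/r)$ on $(0,1]$.
Every equation \eqref{SDE} satisfying ($C_1$)--($C_3$) has a strong
solution if and only if $\gamma+\gamma'\le2$. In particular, there is a
bounded, uniformly elliptic $\sigma(x,m)$, Lipschitz in $m$ and
H\"older continuous of every order less than one in $x$, for which
\eqref{SDE0} has no strong solution.
\end{cor}

\begin{remark}
The usual mean square argument, which makes no use of the structure of
the maximum, requires the condition $\int_{0+}r\,h^{-2}(r)\,dr=\infty$
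of \cite{WY}. This condition implies \eqref{div}. In Corollary
\ref{cor} it covers only $\gamma\le1/2$.
\end{remark}

\begin{remark}
For the coefficient of Theorem \ref{thm:counter}, no sequence of
functionals of $W$ converges in probability to a solution. This applies
in particular to the Euler approximations.
\end{remark}

\begin{remark}
We do not decide the case of moduli for which both \eqref{div} and
\eqref{conv} fail. The exponent $6$ in \eqref{conv} has not been
optimised.
\end{remark}

\section{Existence and Uniqueness}

In this section the assumptions of Theorem \ref{thm:unique} are in
force. Let $X$ and $Y$ be solutions of \eqref{SDE} with the same $W$
and $x_0$, and let $M$ and $N$ be their running maxima. Put
$$
Z=X-Y,\qquad D_t=\sup_{s\le t}|Z_s|,
$$
so that $|M-N|\le D$. Fix $T>0$. Constants may depend on $K$ and $T$
only.

For an integer $i\ge0$, let $\eps_i=e^{-i}$ and let $z_i\in(0,\eps_i]$
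be the smallest number such that $h(z_i)=\rho(\eps_i)$. Define
$\eta_i>0$ by
\begin{equation}\label{eta}
\frac1{\eta_i^2}=\frac{\rho(\eps_i)^2}{\eps_iz_i}
=\frac{\rho(\eps_i)}{\eps_i}\cdot\frac{h(z_i)}{z_i}.
\end{equation}
The sequence $\eta_i$ is nonincreasing and bounded by $1$.

\begin{lemma}\label{lem:sum}
One has $\sum_i\eta_i=\infty$.
\end{lemma}

\begin{proof}
Let $\lambda_i=\eps_i/\sqrt{\rho(\eps_i)h(\eps_i)}$. The integral of
$1/\sqrt{\rho h}$ over $[\eps_{i+1},\eps_i]$ is at most $\lambda_i$,
and hence $\sum_i\lambda_i=\infty$. The sets
$$
J_k=\{i\ge0:\ e^k\le h(\eps_i)/\eps_i<e^{k+1}\},\qquad k\ge0,
$$
partition the nonnegative integers into intervals. Suppose that both
$i$ and $i+k+1$ belong to $J_k$. Then
$h(\eps_{i+k+1})<\eps_i\le h(z_i)$, so $z_i>\eps_{i+k+1}$ and
$h(z_i)/z_i\le e^{k+1}$. Thus $\eta_i\ge e^{-1/2}\lambda_i$. At most
$k+1$ indices of $J_k$ are not of this type, and each of them has
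$\lambda_i\le e^{-k/2}$. Their total contribution to $\sum_i\lambda_i$
is therefore finite.
\end{proof}

In the next two lemmas $i$ is fixed, and we write $\eps$, $z$, $\eta$
for $\eps_i$, $z_i$, $\eta_i$.

\begin{lemma}\label{lem:YW}
Let $\Lambda,u\ge1$ and $t,v>0$. Let $S\le S'\le S+t$ be stopping times
such that $|Z_S|\le\Lambda\eps$ and $|M-N|\le u\Lambda\eps$ on
$[S,S']$. Then
$$
\PP\Big(\sup_{[S,S']}|Z|\ge v\Lambda\eps\,\Big|\,\FF_S\Big)
\le\frac{e^{Kt}}{v}\Big(2+\frac{6K^2u^2t}{\eta^2}\Big).
$$
\end{lemma}

\begin{proof}
Let $V=(Z^2+\Lambda^2z^2)^{1/2}$. By concavity, on $[S,S']$,
$$
h(|Z|)\le h(z)\Big(1+\frac{|Z|}z\Big)\le\frac{2\rho(\eps)V}{z},\qquad
\rho(|M-N|)\le u\Lambda\rho(\eps)\le\frac{u\rho(\eps)V}{z}.
$$
So the diffusion coefficient of $Z$ is bounded by $3Ku\rho(\eps)V/z$.
By It\^o's formula, \eqref{eta} and $V\ge\Lambda z$, the drift of $V$
is at most
$$
KV+Ku\Lambda\eps+\frac{\Lambda^2z^2}{2V^3}\cdot
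\frac{9K^2u^2\rho(\eps)^2V^2}{z^2}
\le KV+\frac{6K^2u^2\Lambda\eps}{\eta^2}.
$$
Moreover, $V_S\le2\Lambda\eps$. Stop the process $e^{-K(s-S)}V_s$ at
$S'$ or when $|Z|$ reaches $v\Lambda\eps$, and apply Markov's
inequality.
\end{proof}

Fix $c_0\in(0,1)$ so small that
\begin{equation}\label{c0}
e^{Kc_0}(2+6K^2e^4c_0)\le\frac{e^2}2,\qquad
c_1:=\frac1K\sqrt{\frac{2c_0}\pi}-Kc_0>0 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $S<T$ be a stopping time such that $D_S\le\eps$ and such that
$X_S=M_S$ or $Y_S=N_S$. Put
$$
S'=S+c_0\eta^2,\qquad
S^+=\inf\{t\ge S':\ X_t=M_t\ \text{ or }\ Y_t=N_t\}.
$$
Then
\begin{gather}
\EE\big[(M+N)_{S'}-(M+N)_S\,\big|\,\FF_S\big]\ge c_1\eta,\label{gain}\\
\PP\big(D_{S^+\wedge T}>e^{l}\eps\,\big|\,\FF_S\big)\le Ce^{-l/16}
\qquad\text{for all } l\ge0.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry we may assume that $X_S=M_S$. The martingale part of
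$X_{S+\cdot}-X_S$ is a Wiener process run with a clock whose speed lies
in $[K^{-2},K^2]$. Hence the left side of \eqref{gain} is at least
$K^{-1}\eta\sqrt{2c_0/\pi}-Kc_0\eta^2\ge c_1\eta$.

It suffices to prove \eqref{tail} for $l=4k$, with $k$ a positive
integer. Let $\tau_0=S$, and for $j\ge1$ let $\tau_j$ be the first time
at which $D$ reaches $e^{2j}\eps$. Apply Lemma \ref{lem:YW} on
$[\tau_j\wedge S',\tau_{j+1}\wedge S']$ with $\Lambda=e^{2j}$,
$u=v=e^2$ and $t=c_0\eta^2$. By \eqref{c0}, the conditional probability
that $\tau_{j+1}\le S'$ is at most $1/2$. Therefore
\begin{equation}\label{t1}
\PP(D_{S'}\ge e^{2k}\eps\,|\,\FF_S)\le2^{-k}.
\end{equation}

Now let $t=\min(e^k\eta^2,T)$. We claim that
\begin{equation}\label{t2}
\PP(S^+\wedge T>S'+t\,|\,\FF_S)\le Ce^{-k/4}.
\end{equation}
The event is empty if $t=T$, so let $t=e^k\eta^2$. Remove the drift of
$X$ on $[S,S+T+1]$ by Girsanov's theorem. Under the new measure
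$X_{S+\cdot}-X_S$ is a time-changed Wiener process. On the event in
\eqref{t2}, this Wiener process does not visit its running maximum
between the times $K^2\eta^2$ and $K^{-2}t$. By the arcsine law, this
has probability at most $K^2\eta/\sqrt t=K^2e^{-k/2}$. The density of
the old measure with respect to the new one has conditional second
moment at most $C$. Thus \eqref{t2} follows from the Cauchy--Schwarz
inequality.

Both maxima are constant on $[S',S^+]$. Hence, on
$\{D_{S'}\le e^{2k}\eps\}$, Lemma \ref{lem:YW} applies on
$[S',S^+\wedge(S'+t)]$ with $\Lambda=v=e^{2k}$ and $u=1$. It shows that
$|Z|$ reaches $e^{4k}\eps$ on this interval with conditional
probability at most $Ce^{-k}$. Together with \eqref{t1} and \eqref{t2},
this proves \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The coefficients are bounded and, for each $t$, continuous functions of
the path. A weak solution therefore exists, see
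\cite[Section 6.1]{SV}. Weak existence and pathwise uniqueness imply
strong existence \cite[Chapter IV, Section 1]{IW}. So it suffices to
show that, for every integer $i_*\ge0$, the event
$E=\{D_T>\eps_{i_*}\}$ is null.

Take an integer $i_0>i_*$ and let $S_0=0$. As long as $S_k<T$ and
$i_k\ge i_*$, define $S_k'$ and $S_k^+$ as in Lemma \ref{lem:step} with
$i=i_k$, and put
$$
S_{k+1}=S_k^+\wedge T,\qquad
i_{k+1}=\max\{i\in\mathbb Z:\ i<i_k,\ D_{S_{k+1}}\le e^{-i}\}.
$$
In this case we say that the index $i_k$ is \emph{used}. The hypotheses
of Lemma \ref{lem:step} hold at each such step. Every index is used at
most once, so the procedure terminates. Let $\pi_j$ be the probability
that $j$ is used. The intervals $(S_k,S_k')$ are disjoint and lie in
$[0,T+1]$. Hence \eqref{gain} gives
\begin{equation}\label{budget}
\sum_j\pi_j\eta_j\le c_1^{-1}\,\EE(M_{T+1}+N_{T+1}-2x_0)\le C .
\end{equation}

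On $E$ the procedure terminates with an index smaller than $i_*$.
Indeed, if it terminates because $S_k=T$, then
$e^{-i_k}\ge D_T>\eps_{i_*}$. Thus on $E$, for each
$i\in[i_*,i_0]$, there is a used index $j=i_k\ge i$ with $i_{k+1}<i$.
If $j>i$, this forces $D_{S_{k+1}}>e^{j-i}\eps_j$. By \eqref{tail}, for
every integer $L\ge1$,
$$
\PP(E)\le\sum_{j=i}^{i+L}\pi_j+C\sum_{j>i+L}e^{-(j-i)/16}
\le\sum_{j=i}^{i+L}\pi_j+Ce^{-L/16}.
$$
Multiply by $\eta_{i+L}$ and sum over $i$. Since $\eta_j$ is
nonincreasing, \eqref{budget} yields
$$
\big(\PP(E)-Ce^{-L/16}\big)\sum_{i=i_*}^{i_0}\eta_{i+L}\le C(L+1).
$$
The constants do not depend on $i_0$ or $L$. Letting $i_0\to\infty$ and
using Lemma \ref{lem:sum}, one obtains $\PP(E)\le Ce^{-L/16}$. As $L$
is arbitrary, $\PP(E)=0$.
\end{proof}

\section{Construction of the Counterexample}

From now on we assume \eqref{conv}. The symbols $\eps$, $\eta$ and $z$
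receive new meanings, and the constants $C$ and $c$ are absolute. Put
$$
\eps_n=3^{-n},\qquad \ell_n=\ln n,\qquad \delta_n=\exp(-\ell_n^4),
$$
$$
p_n=\min\Big(\frac{h(\eps_n)}{\eps_n},\,n^4\Big),\qquad
q_n=\min\Big(\frac{\rho(\eps_n)}{\eps_n},\,n^4\Big),
$$
$$
\eta_n=(p_nq_n)^{-1/2},\qquad H_n=\eta_n\ell_n^4,\qquad
L_n=H_n\ell_n^2 .
$$
We consider only $n\ge n_1$, where $n_1$ is so large that all the
inequalities below which hold for large $n$ are valid. Most of them
follow from the fact that any fixed power of $n/\delta_n$ is
$o(\eps_n^{-\gamma})$ for every $\gamma>0$. By concavity,
$p_n\le p_{n+1}\le3p_n$, and the same holds for $q_n$. Hence
\begin{equation}\label{sizes}
1\le q_n\le p_n\le n^4,\qquad n^{-4}\le\eta_n\le H_n,\qquad
\tfrac14\le H_{n+1}/H_n\le4 .
\end{equation}
Furthermore,
$\eta_n\le n^{-2}+\eps_n/\sqrt{\rho(\eps_n)h(\eps_n)}$. The function
$r/\sqrt{\rho(r)h(r)}$ is nondecreasing, so \eqref{conv} implies
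$\sum_nL_n<\infty$. We may assume that $\sum_{n\ge n_1}L_n\le1$. Define
$$
a_n=\sum_{j>n}L_j,\qquad I_n=[a_n,a_{n-1}).
$$
The interval $I_n$ has length $L_n$, and $a_n\downarrow0$.

Let $\varphi$ be the continuous function which vanishes on
$[0,\frac12]$, is affine on $[\frac12,1]$ and satisfies
$\varphi(u+1)=\varphi(u)+1$. It is Lipschitz with constant $2$. For
$j\in\{1,3\}$ put
$$
s_{n,j}(x,m)=\eps_np_n\cos\Big(\frac{2\pi x}{j\eps_n}\Big)
+\eps_nq_n\cos\Big(\frac{\pi x}{j\eps_n}
+\pi\varphi\Big(\frac m{\eps_n}\Big)\Big).
$$
This function is unchanged if $x$ is shifted by an odd multiple of
$j\eps_n$ and, at the same time, $m$ is shifted by an odd multiple of
$\eps_n$.

Let $\chi_1$ be equal to $1$ on $[6,10]$ and to $0$ outside $(5,11)$.
Let $\chi_3$ be equal to $0$ on $(-\infty,10]$ and to $1$ on
$[11,\infty)$. Both are interpolated linearly elsewhere. Let
$\psi_n(m)=\min\big(1,\eps_n^{-1/2}\dist(m,\RR\setminus I_n)\big)$.
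We define
\begin{equation}\label{sigma}
\sigma(x,m)=1+\psi_n(m)\sum_{j\in\{1,3\}}
\chi_j\Big(\frac{m-x}{H_n}\Big)s_{n,j}(x,m)\qquad\text{for } m\in I_n,
\end{equation}
and $\sigma(x,m)=1$ if $m$ belongs to none of the intervals $I_n$.

\begin{lemma}\label{lem:moduli}
The function $\sigma$ takes values in $[\frac12,\frac32]$ and satisfies
($C_3$). It is Lipschitz on $\RR\times[a,\infty)$ for every $a>0$, and
\begin{equation}\label{small}
|\sigma(x,m)-1|\le2\eps_np_n\qquad\text{for } m\in I_n .
\end{equation}
\end{lemma}

\begin{proof}
Since $\chi_1+\chi_3\le1$, estimate \eqref{small} holds, and it gives
the range of $\sigma$. For $m\in I_n$, the function $\sigma(\cdot,m)$
has Lipschitz constant at most $Cp_n$. Its increment over a distance
$r$ is thus at most $Cp_n\min(r,\eps_n)\le Ch(r)$.

Now fix $x$ and let $m$ vary in the closure of $I_n$. The part of
$\sigma-1$ which contains $p_n$ has Lipschitz constant at most
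$\eps_np_n(\eps_n^{-1/2}+2/H_n)\le1$. The part which contains $q_n$ is
bounded by $\eps_nq_n$ and has Lipschitz constant at most $Cq_n$. So
the increment over a distance $r\le L_n$ is at most
$r+Cq_n\min(r,\eps_n)\le C\rho(r)$. Since $\sigma=1$ at the endpoints
of the intervals $I_n$ and outside their union, the bound $2C\rho(r)$
holds on the whole line. Finally, only finitely many $I_n$ meet
$[a,\infty)$.
\end{proof}

The two terms of the sum in \eqref{sigma} have the following purposes.
Suppose that the maxima of two solutions lie in $I_n$ and differ by an
odd multiple of $\eps_n$. Far below the maxima, the term $j=3$ drives
the difference of the solutions to an odd multiple of $3\eps_n$. An
excursion may be too short for this to be completed. On its way back it
then crosses the region where the term $j=1$ acts, and there the
difference is restored to an odd multiple of $\eps_n$ before it is
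passed on to the maxima. The next section makes this precise.

\section{Non-existence of Strong Solutions}

Let $(X,W)$ be a weak solution of \eqref{SDE0}, which exists because
$\sigma$ is bounded and continuous. Put $R=M-X$, and let $T_n$ be the
first time at which $X=a_n$. Fix a large integer $\nu$. Let $Y=X$ on
$[0,T_\nu)$ and $Y_{T_\nu}=a_\nu+\eps_\nu$, and for $t\ge T_\nu$ let
$$
dY_t=\sigma(Y_t,N_t)\,dW_t,\qquad N_t=\sup_{s\le t}Y_s .
$$
By Lemma \ref{lem:moduli} this equation has Lipschitz coefficients, so
$Y$ is well defined. As before, $Z=X-Y$ and $D_t=\sup_{s\le t}|Z_s|$.
Then
\begin{equation}\label{RR}
|M-N|\le D,\qquad |R-(N-Y)|\le2D .
\end{equation}
None of the estimates below depends on $\nu$.

Fix $n$ with $n_1<n\le\nu$. We omit the index $n$ where possible and
write $z=Z/\eps$. Let $T_\nu\le\tau\le\tau'\le1$ be stopping times. The
interval $[\tau,\tau']$ is called \emph{frozen} if $M$ and $N$ are
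constant on it, their values $m$ and $m'$ satisfy
$\psi(m)=\psi(m')=1$, and $D_{\tau'}\le\eps^{3/4}$. For such an
interval put
$$
w=\varphi(m/\eps)-\varphi(m'/\eps)
$$
and
\begin{align*}
G(\xi,y)={}&p\big[\cos2\pi\xi-\cos2\pi(\xi-y)\big]\\
&+q\big[\cos\pi\big(\xi+\varphi(m/\eps)\big)
-\cos\pi\big(\xi+\varphi(m/\eps)-y-w\big)\big].
\end{align*}
The function $G$ is $\FF_\tau$-measurable, has period $2$ in each
variable, and satisfies
\begin{equation}\label{Gbound}
|G(\xi,y)|\le10p\big(\dist(y,\OO)+\dist(w,\OO)\big).
\end{equation}
On a frozen interval $dz=\Gamma\,dW$, where, by \eqref{sigma},
\eqref{RR} and \eqref{sizes},
\begin{equation}\label{Gamma}
\Big|\Gamma-\sum_{j\in\{1,3\}}\chi_j\Big(\frac RH\Big)
G\Big(\frac X{j\eps},\frac zj\Big)\Big|
\le\frac{8p\,\eps^{3/4}}H\le\delta .
\end{equation}

\begin{lemma}\label{lem:stay}
Let $[\tau,\tau']$ be frozen and let $k$ be an $\FF_\tau$-measurable
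odd integer. Suppose that $k\in3\OO$, or that $R\le9H$ on
$[\tau,\tau']$. Put $u=\max\big(\delta,\dist(w,\OO),|z_\tau-k|\big)$.
Then
$$
\PP\Big(\sup_{[\tau,\tau']}|z-k|\ge n^{13}u\,\Big|\,\FF_\tau\Big)
\le n^{-4}.
$$
\end{lemma}

\begin{proof}
Let $V=((z-k)^2+u^2)^{1/2}$. Whenever $\chi_j(R/H)\ne0$ one has
$k\in j\OO$, and hence $\dist(z/j,\OO)\le|z-k|$. So \eqref{Gbound} and
\eqref{Gamma} give $|\Gamma|\le CpV$. The drift of $V$ equals
$u^2\Gamma^2/(2V^3)$, which is at most $Cp^2u$. Since
$\tau'-\tau\le1$, the conditional expectation of $V$ at any stopping
time in $[\tau,\tau']$ is at most $Cp^2u\le Cn^8u$. The claim follows
from Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:attract}
Let $[\tau,\tau']$ be frozen, with $\dist(w,\OO)\le1/10$. Suppose that
either $j=1$ and $R_\tau=8H$, or $j=3$ and $R_\tau=13H$. Let
$$
\theta=\tau'\wedge\inf\{t\ge\tau:\ \dist(z_t,j\OO)\le\delta\ \text{ or }\
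|X_t-X_\tau|=H\}.
$$
Then $\PP(|X_\theta-X_\tau|=H\,|\,\FF_\tau)\le n^{-4}$.
\end{lemma}

\begin{proof}
We may assume that $\dist(z_\tau,j\OO)>\delta$. Let $\xi=X/(j\eps)$,
and let $y$ be $z/j$ minus the even integer nearest to $z_\tau/j$. On
$[\tau,\theta]$ one has $|y|\le1-\delta/3$. Also, by \eqref{RR},
$\chi_j$ is equal to $1$ at both $R/H$ and $(N-Y)/H$. Thus, on this
interval,
$$
d\xi=\frac{\sigma}{j\eps}\,dW,\qquad dy=\frac1jG(\xi,y)\,dW,
$$
where $\sigma$ stands for $\sigma(X,m)$.

The two brackets in $G$ have different frequencies in $\xi$. The mean
of $G^2(\cdot,y)$ over a period is therefore
$$
g(y)=2p^2\sin^2(\pi y)+2q^2\sin^2\big(\pi(y+w)/2\big).
$$
For $|y|\le\frac12$ we have $g(y)\ge8p^2y^2+\frac23q^2$, and for
$\frac12\le|y|\le1$ we have $g(y)\ge2p^2(1-y^2)^2$. Define $F\ge0$ on
$(-1,1)$ by
$$
F(0)=F'(0)=0,\qquad F''(y)=\frac1{(1-y^2)^2(p^2y^2+q^2)} .
$$
Since $q\le p$, it follows that $F''g\ge\frac12$. Moreover,
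$|F'|\le C/(pq)$ on $[-\frac12,\frac12]$, and
$F''(y)\le Cp^{-2}(1-|y|)^{-2}$ outside this interval. Hence
\begin{equation}\label{Fbound}
F(y)\le\frac C{pq}\ln\frac1\delta=C\eta^2\ell^4
\qquad\text{for } |y|\le1-\delta/3 .
\end{equation}

Let $U(\xi,y)=F''(y)\big(G^2(\xi,y)-g(y)\big)$. This is a trigonometric
polynomial in $\xi$ with mean zero. Let $\Psi$ be the trigonometric
polynomial in $\xi$ with mean zero such that $\Psi_{\xi\xi}=U$. For
$|y|\le1-\delta/3$, the function $\Psi$ and its derivatives of order at
most two are bounded by $Cp^4\delta^{-4}$. The drift of
$j^2\eps^2\Psi(\xi,y)$ is
$$
\tfrac12\sigma^2U+\eps\sigma G\,\Psi_{\xi y}
+\tfrac12\eps^2G^2\Psi_{yy}.
$$
By \eqref{small}, it differs from $U/2$ by at most
$C\eps p^5\delta^{-4}$. Since $\theta\le1$, it follows that, for every
stopping time $S\in[\tau,\theta]$,
$$
\Big|\EE\Big[\int_S^\theta U(\xi_t,y_t)\,dt\,\Big|\,\FF_S\Big]\Big|
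\le C\eps p^5\delta^{-4}\le\eta^2 .
$$
It\^o's formula for $F(y)$ and \eqref{Fbound} now give
$$
\tfrac12\,\EE[\theta-S\,|\,\FF_S]
\le\EE\Big[\int_S^\theta F''G^2\,dt\,\Big|\,\FF_S\Big]+\eta^2
\le2j^2\,\EE[F(y_\theta)\,|\,\FF_S]+\eta^2\le C\eta^2\ell^4 .
$$
Apply Markov's inequality $\lceil\ell^2\rceil$ times in succession.
This shows that, for an absolute constant $C_1$,
$$
\PP(\theta-\tau>C_1\eta^2\ell^6\,|\,\FF_\tau)\le2^{-\ell^2}.
$$
On the other hand, $\sigma\le\frac32$ and $H^2=\eta^2\ell^8$. By the
exponential martingale inequality, $|X-X_\tau|$ reaches $H$ within time
$C_1\eta^2\ell^6$ with conditional probability at most
$2e^{-c\ell^2}$. The sum of the two bounds is at most $n^{-4}$.
\end{proof}

The last lemma describes the passage of the maximum through $I_n$. For
$n_1\le k\le\nu$ define the event
$$
E_k=\big\{\dist(Z_{T_k}/\eps_k,\OO)\le\delta_k^{1/2}\big\}.
$$

\begin{lemma}\label{lem:block}
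For $n_1<n\le\nu$,
$$
\PP\big(E_n\cap E_{n-1}^c\cap\{T_{n-1}\le1\}\big)\le3n^{-2}.
$$
\end{lemma}

\begin{proof}
We discard three events, each of probability at most $n^{-2}$, and show
that $E_{n-1}$ holds on what remains of $E_n\cap\{T_{n-1}\le1\}$.

\smallskip
\emph{Step 1: the size of $Z$.} Until the first of the times $1$,
$T_{n-1}$ and $\inf\{t:D_t\ge\eps^{3/4}\}$, both maxima are smaller
than $a_{n-2}$. By \eqref{small}, the diffusion coefficient of $Z$ is
then bounded by $Cn^4\eps$. Also $|Z_{T_\nu}|\le\eps$. Chebyshev's
inequality gives
$$
\PP(D_{1\wedge T_{n-1}}\ge\eps^{3/4})\le Cn^8\eps^{1/2}\le n^{-2}.
$$
We discard this event.

\smallskip
\emph{Step 2: the excursions of $R$.} The process $X$ is a time-changed
Wiener process. Call the value of $M$ during an excursion of $R$ from
zero its \emph{level}. The levels and heights of the excursions form a
Poisson point process with intensity $r^{-2}\,dm\,dr$, see
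\cite[Chapter XII]{RY}. An excursion with level in $I_n$ and height at
least $H$ is called a \emph{visit}. The number of visits is Poisson
with mean $L/H=\ell^2$. For a visit, let $\alpha$ be its first time
with $R=H$, and let $\beta$ be the first later time with
$R=2\eps^{3/4}$. Consider the following properties.
\begin{itemize}
\item[(a)] There are at most $2\ell^2$ visits.
\item[(b)] The levels of the visits are at distance more than
$2\eps^{1/2}$ from each other and from the endpoints of $I_n$.
\item[(c)] No visit returns to height $H$ after its time $\beta$.
\item[(d)] There is a visit of height at least $13H$ whose level $m$ is
such that the fractional part of $m/\eps$ lies in
$[\frac18,\frac38]$. We call such a visit \emph{special}.
\end{itemize}
Properties (a) and (d) fail with probability at most $e^{-c\ell^2}$.
Property (b) fails with probability at most $C\ell^2\eps^{1/2}/H$. By
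the gambler's ruin formula, (c) fails with probability at most
$2\ell^2\eps^{3/4}/H$. The total is at most $n^{-2}$, and we discard
these cases.

On the part of $\{T_{n-1}\le1\}$ which has been retained, the motion
during $[T_n,T_{n-1}]$ has the following structure. By \eqref{RR} and
(b), every interval $[\alpha,\beta]$ is frozen. Outside these intervals
$R\le H$, by (c). At such times $N\in I_{n+1}\cup I_n\cup I_{n-1}$ and,
by \eqref{sizes},
$$
N-Y\le H+2\eps^{3/4}\le5\min(H_{n+1},H_n,H_{n-1}).
$$
Thus both diffusion coefficients are equal to $1$, and $Z$ does not
change outside the intervals $[\alpha,\beta]$.

Consider a visit. Let $s$ be the time $\beta$ of the preceding visit,
or $s=T_n$ if there is none. By (b), $M_\alpha>M_s+2\eps^{1/2}$. Since
$Z$ is constant on $[s,\alpha]$,
$$
\max_{[s,\alpha]}Y=M_\alpha-Z_\alpha>M_s+\eps^{3/4}\ge N_s .
$$
Hence $M_\alpha-N_\alpha=Z_\alpha$. By the properties of $\varphi$, the
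number $w$ associated with $[\alpha,\beta]$ therefore satisfies
\begin{equation}\label{w}
\dist(w,\OO)\le2\dist(z_\alpha,\OO).
\end{equation}
If the visit is special and $\dist(z_\alpha,\OO)\le\frac18$, then
$w\in\OO$.

\smallskip
\emph{Step 3: the effect of one visit.} Within each interval
$[\alpha,\beta]$, apply Lemma \ref{lem:attract} with $j=1$ at the end
of every downcrossing of $[8H,9H]$ by $R$, and with $j=3$ at the first
time at which $R=13H$. Apply Lemma \ref{lem:stay} at $\alpha$ and at
each of the resulting times $\theta$, with $k$ the odd integer nearest
to $z$. In all cases $\tau'$ is the first of the times $\beta$, $1$ and
$\inf\{t:D_t\ge\eps^{3/4}\}$. In Lemma \ref{lem:stay} with
$k\notin3\OO$ we also stop when $R\ge9H$. A lemma is applied only if
its hypotheses hold, which is known at its starting time.

All the starting times are stopping times. The mean number of
excursions with level in $I_n$ which reach $9H$ is $\ell^2/9$, and each
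of them makes $9$ downcrossings on average. So the expected number of
applications is at most $C\ell^2$. The probability that the exceptional
event occurs in one of them is at most $C\ell^2n^{-4}\le n^{-2}$. We
discard this event too.

For a visit put $v=\max(\delta,\dist(z_\alpha,\OO))$, and suppose that
$v\le1/20$. Then $\dist(w,\OO)\le2v\le1/10$ by \eqref{w}. We claim
that:
\begin{itemize}
\item[(i)] $\dist(z_\beta,\OO)\le2n^{13}v$;
\item[(ii)] if the odd integer nearest to $z_\alpha$ lies in $3\OO$,
then $\dist(z_\beta,3\OO)\le2n^{13}v$;
\item[(iii)] if the visit is special, then
$\dist(z_\beta,3\OO)\le n^{13}\delta$.
\end{itemize}
Lemma \ref{lem:stay}, started at $\alpha$, gives (ii). It also gives
(i) if $R<9H$ on $[\alpha,\beta]$. Otherwise, let $\tau$ be the end of
the last downcrossing of $[8H,9H]$ before $\beta$, so that $R<9H$ on
$[\tau,\beta]$. The process $X$ moves by more than $H$ between $\tau$
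and $\beta$. Hence Lemma \ref{lem:attract} gives a time
$\theta\in[\tau,\beta)$ with $\dist(z_\theta,\OO)\le\delta$, and Lemma
\ref{lem:stay}, started at $\theta$, gives (i). In a special visit,
Lemma \ref{lem:attract} with $j=3$ gives in the same way a time
$\theta<\beta$ with $\dist(z_\theta,3\OO)\le\delta$. Since $w\in\OO$,
Lemma \ref{lem:stay} applies from $\theta$ with $u=\delta$. This proves
(iii).

\smallskip
\emph{Step 4: conclusion.} Observe that
$$
(2n^{13})^{2\ell^2}\le\exp(28\ell^3)\le\delta^{-1/4}.
$$
On $E_n$ the first visit has $v\le\delta^{1/2}$. By (a), (i) and
induction, every visit has $v\le\delta^{1/4}\le1/20$. Apply (iii) to a
special visit and (ii) to each of the later visits. This gives
$\dist(z_{T_{n-1}},3\OO)\le\delta^{3/4}$. Since $\eps_{n-1}=3\eps$ and
$\delta^{3/4}\le\delta_{n-1}^{1/2}$, the event $E_{n-1}$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
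Let $\sigma$ be given by \eqref{sigma}. Its regularity was checked in
Lemma \ref{lem:moduli}. Any solution of \eqref{SDE0} has the form
$X_t=B_{\langle X\rangle_t}$ with a Wiener process $B$, and
$\langle X\rangle$ is the inverse of the function
$$
s\mapsto\int_0^s\sigma^{-2}\Big(B_r,\max_{[0,r]}B\Big)\,dr .
$$
So the law of $X$ is unique. Since $dW=dX/\sigma(X,M)$, the joint law
of $(X,W)$ is unique as well.

Fix $T\in(0,1]$. Since $T_n\downarrow0$ almost surely, there is
$n_0\ge n_1$ such that $\PP(T_{n_0}>T)\le\frac14$ and
$\sum_{n>n_0}3n^{-2}\le\frac14$. For $\nu>n_0$, write $Y^\nu$ and
$N^\nu$ for the processes $Y$ and $N$ defined above. The event $E_\nu$
is certain, because $Z_{T_\nu}=-\eps_\nu$. By Lemma \ref{lem:block},
$$
\PP\big(E_{n_0}\cap\{T_{n_0}\le T\}\big)\ge\tfrac12 .
$$
On this event $|Z_{T_{n_0}}|\ge\eps_{n_0}/2$. Put
$$
\widetilde Y^\nu_t=Y^\nu_t-\eps_\nu\mathbf 1_{\{t\ge T_\nu\}}
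=\int_0^t\sigma(Y^\nu_s,N^\nu_s)\,dW_s .
$$
Then, for all large $\nu$,
\begin{equation}\label{apart}
\PP\Big(\max_{[0,T]}|X-\widetilde Y^\nu|\ge\eps_{n_0}/4\Big)
\ge\tfrac12 .
\end{equation}

The triples $(W,X,\widetilde Y^\nu)$ are continuous martingales with
uniformly bounded diffusion coefficients, so their laws are tight. Let
$(\bar W,\bar X,\bar Y)$ be a limit in law along a subsequence, and let
$\bar M$ and $\bar N$ be the running maxima of $\bar X$ and $\bar Y$.
The function $\sigma$ is bounded and uniformly continuous, and
$|Y^\nu-\widetilde Y^\nu|\le\eps_\nu$. Hence the limit is a continuous
martingale in its own filtration, with covariation matrix
$$
\int_0^t\Sigma_s\Sigma_s^{\top}\,ds,\qquad
\Sigma_s=\big(1,\ \sigma(\bar X_s,\bar M_s),\
\sigma(\bar Y_s,\bar N_s)\big)^{\top}.
$$
Thus $\bar W$ is a Wiener process in this filtration. The martingales
$\bar X-\int\sigma(\bar X,\bar M)\,d\bar W$ and
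$\bar Y-\int\sigma(\bar Y,\bar N)\,d\bar W$ have zero quadratic
variation, so both $\bar X$ and $\bar Y$ solve \eqref{SDE0} with the
noise $\bar W$. The set of paths in \eqref{apart} is closed. Therefore
$\bar X$ and $\bar Y$ differ on $[0,T]$ with probability at least
$1/2$, and pathwise uniqueness fails.

The last step is the argument of \cite{Engelbert}. Suppose that a
strong solution exists on $[0,T]$. It has the form $\Phi(W)$ for a
Borel map $\Phi$. By uniqueness of the joint law, every solution is
then almost surely equal to $\Phi$ of its driving noise. In particular
$\bar X=\Phi(\bar W)=\bar Y$ on $[0,T]$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\sqrt{\rho(r)h(r)}=r\ln^{(\gamma+\gamma')/2}(A/r)$. So
\eqref{div} holds if $\gamma+\gamma'\le2$, and \eqref{conv} holds
otherwise. For the last assertion take $\gamma=3$ and $\gamma'=0$.
\end{proof}

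\begin{thebibliography}{99}

\bibitem{Barlow} M. T. Barlow, One dimensional stochastic differential
equations with no strong solution, \emph{J. London Math. Soc. (2)} 26
(1982), 335--347.

\bibitem{BHO} R. Belfadli, S. Hamad\`ene and Y. Ouknine, On
one-dimensional stochastic differential equations involving the maximum
process, \emph{Stoch. Dyn.} 9 (2009), 277--292.

\bibitem{BS} G. Brunick and S. Shreve, Mimicking an It\^o process by a
solution of a stochastic differential equation, \emph{Ann. Appl.
Probab.} 23 (2013), 1584--1628.

\bibitem{CEO} L. Carraro, N. El Karoui and J. Ob{\l}\'oj, On
Az\'ema--Yor processes, their optimal properties and the
Bachelier--drawdown equation, \emph{Ann. Probab.} 40 (2012), 372--400.

\bibitem{CR} A. Cozma and C. Reisinger, Strong convergence rates for
Euler approximations to a class of stochastic path-dependent volatility
models, \emph{SIAM J. Numer. Anal.} 56 (2018), 3430--3458.

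\bibitem{Engelbert} H. J. Engelbert, On the theorem of T. Yamada and
S. Watanabe, \emph{Stochastics Stochastics Rep.} 36 (1991), 205--216.

\bibitem{FL} N. Frikha and L. Li, Weak uniqueness and density estimates
for SDEs with coefficients depending on some path-functionals,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 1002--1040.

\bibitem{GR} I. Gy\"ongy and M. R\'asonyi, A note on Euler
approximations for SDEs with H\"older continuous diffusion
coefficients, \emph{Stochastic Process. Appl.} 121 (2011), 2189--2200.

\bibitem{GS} I. Gy\"ongy and S. Sabanis, A note on Euler approximations
for stochastic differential equations with delay, \emph{Appl. Math.
Optim.} 68 (2013), 391--412.

\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness
for additive SDEs, preprint (2026), arXiv:2604.23883.

\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential
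Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan,
Martingale approach to some limit theorems, in \emph{Papers from the
Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and
Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan,
\emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Tsirelson} B. S. Tsirelson, An example of a stochastic
differential equation having no strong solution, \emph{Teor.
Verojatnost. i Primenen.} 20 (1975), 427--430.

\bibitem{WY} S. Watanabe and T. Yamada, On the uniqueness of solutions
of stochastic differential equations II, \emph{J. Math. Kyoto Univ.} 11
(1971), 553--563.

\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions
of stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11
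(1971), 155--167.

\end{thebibliography}

\end{document}
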